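# The area under fractional Brownian storage: correlations, fluctuations and tails at every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be the stationary workload of a queue fed by fractional Brownian motion with any Hurst index $H\in(0,1)$. We find the exact asymptotics of $\operatorname{Cov}(Q(0),Q(t))$, which settles a conjecture of Mandjes, Norros and Glynn. We prove a functional central limit theorem for the area $\int_0^TQ$. We then determine the logarithmic asymptotics of its upper tail at every scale beyond the central limit theorem. The rate has a first-order transition from Gaussian behaviour to one long busy period.

## 1. Introduction and results

Let $X$ be a two-sided fractional Brownian motion (fBm) with $\operatorname{Var}X(t)=|t|^{2H}$. Put
$$Q(t)=\max_{s\ge0}\{X(t)-X(t-s)-s\},\qquad A_T=\int_0^TQ(t)\,dt,\qquad q=\mathbb EQ(0).$$
Let $\tau(t)$ be the smallest maximizer, which is the age of the current busy period. Taking the drain rate to be 1 loses nothing: with rate $\nu$, the workload has the law of
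$$\nu^{-H/(1-H)}Q(\nu^{1/(1-H)}\,\cdot\,).\tag{1}$$

### Previous results

*The area.* For $H=1/2$, Arendarczyk, Dębicki and Mandjes [1] found exact asymptotics of $\mathbb P(A_T>u)$ for $T\ll\sqrt u$. They found logarithmic asymptotics for $T$ proportional to $\sqrt u$ and for $\sqrt u\ll T\ll u$. They asked for a central limit theorem, and for the case of Gaussian input, where $Q(0)$ is not independent of the future input.

For reflected random walks, Meyn [2] discovered that the two tails of the time average decay at different speeds. Large deviations were then obtained by Duffy and Meyn [3], by Blanchet, Glynn and Meyn [4], and at sample-path level by Bazhba, Blanchet, Rhee and Zwart [5]. All these results use independent increments or regeneration.

The transition between Gaussian and big-jump behaviour is known for i.i.d. Weibull-type sums (Nagaev [6]; see also [7]). For powers of stationary Gaussian processes, related behaviour has been predicted in the physics literature [8].

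*The covariance.* Mandjes, Norros and Glynn [9, Conjecture 7.1] conjectured that $t^{2-2H}\operatorname{Cov}(Q(0),Q(t))$ has a limit in $(0,\infty)$. The correlation structure is also the first of three open problems listed by Dębicki and Mandjes [10]. The known results [11, 12] concern joint rare events rather than the covariance.

### New results

Throughout, $a\ll b$ means $a/b\to0$, and
$$\alpha=\max(H,\tfrac12),\qquad \kappa=\frac{2^{1-H}}{(1-H)^{1-H}(1+H)^H}.$$

**Theorem 1 (covariance).**

(a) For every $H\in(0,1)$,
$$\lim_{t\to\infty}t^{2-2H}\operatorname{Cov}(Q(0),Q(t))=H(2H-1)\Big(\frac{Hq}{1-H}\Big)^2.$$

(b) More generally, let $X$ be a continuous centred Gaussian process with stationary increments, $X(0)=0$, and variance function $v$. Assume that $0<v(t)\le C\max(t^\gamma,t^{2-\gamma})$ for all $t>0$ and some $\gamma\in(0,1)$. Assume also that $v$ is eventually $C^2$ and that $|v''|$ is regularly varying with negative index. Then
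$$\operatorname{Cov}(Q(0),Q(t))\sim\tfrac12(\mathbb E\tau(0))^2\,v''(t).$$

So the conjecture holds for $H>1/2$. For $H<1/2$ the conjectured exponent is right, but the constant is negative.

**Theorem 2 (fluctuations).** We have $\operatorname{Var}A_T\sim\sigma^2T^{2\alpha}$ with $0<\sigma<\infty$, where
$$\sigma=\frac{Hq}{1-H}\quad(H>\tfrac12),\qquad \sigma^2=2\int_0^\infty\operatorname{Cov}(Q(0),Q(t))\,dt\quad(H\le\tfrac12).$$
The process $(A_{Tt}-qTt)/(\sigma T^\alpha)$ converges weakly in $C[0,\infty)$ to fBm with index $\alpha$.

To state the tail theorem, for $m>0$ let $a=a_T(m)=(m/T-T/2)_+$ and $b=\sqrt{a^2+2m}$. Define
$$W_T(m)=\operatorname{Var}\int_a^bX(t)\,dt=\frac{(b-a)(b^{2H+1}-a^{2H+1})}{2H+1}-\frac{(b-a)^{2H+2}}{(2H+1)(2H+2)},$$
$$I_T(u)=\inf_{m>0}\frac{(u+m)^2}{2W_T(m)}.$$

**Theorem 3 (tails).** Let $H\in(0,1)$.

(a) If $T\to\infty$ and $T^\alpha\ll y\ll T^2$, then
$$-\log\mathbb P(A_T>qT+y)\sim\min_{0\le z\le y}\Big\{\frac{(y-z)^2}{2\sigma^2T^{2\alpha}}+\kappa z^{1-H}\Big\}.$$

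(b) If $u\to\infty$ and $0<T=T(u)\ll u$, then $-\log\mathbb P(A_T>u)\sim I_T(u)$.

(c) If $T\to\infty$ and $T^\alpha\ll y\ll T$, then $-\log\mathbb P(A_T<qT-y)\sim y^2/(2\sigma^2T^{2\alpha})$.

Parts (a) and (b) overlap, and together cover every $y\gg T^\alpha$. They have the following consequences.

* **The time average.** For $\delta>0$, $-\log\mathbb P(A_T/T>q+\delta)\sim\kappa(\delta T)^{1-H}$.
* **The transition.** Put $y_c=T^{2\alpha/(1+H)}$. In (a), $z=0$ is optimal exactly when
$$\frac y{y_c}\le\min_{\zeta>0}\Big(\frac\zeta2+\kappa\sigma^2\zeta^{-H}\Big)=\frac{1+H}{2H}(2H\kappa\sigma^2)^{1/(1+H)}.$$
At this threshold the optimal $z/y$ jumps from $0$ to $2H/(1+H)$. By (c), this is where the asymmetry between the two tails begins.
* **The Brownian case.** For $H=1/2$, $I_T(u)$ equals $\frac23\sqrt{6u}$ if $u\le T^2/6$, and $2u/T+T/3$ otherwise. These are the rates of [1].

To our knowledge, all three theorems are new for every $H\ne1/2$. For $H=1/2$, Theorems 1(a) and 2 are classical. Our tail results are logarithmic, and we do not treat the lower tail at $y\asymp T$.

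In place of regeneration, the proofs use the explicit gradient of $A_T$ with respect to the input, which is a sawtooth function. Section 4 finds the sawtooth of largest norm. Section 5 controls busy periods of intermediate length, and Section 6 treats the short ones.

## 2. Preliminaries

Constants $c,C>0$ depend only on $H$ unless indicated. We write $\bar F=F-\mathbb EF$, and $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. "Dyadic" means belonging to $\{1,2,4,\dots\}$. The standard normal distribution function is $\Phi$.

Realize $X$ on the space of continuous paths $\omega$ with $\omega(0)=0$ and $\omega(t)/t\to0$ as $|t|\to\infty$. Let $\mathcal H$ be the Hilbert space of Wiener integrands. Thus $X(1_{[a,b]})=X(b)-X(a)$ and $\langle f,g\rangle=\mathbb EX(f)X(g)$. For the piecewise linear integrands used below,
$$\langle f,g\rangle=H(2H-1)\iint f(s)g(t)|s-t|^{2H-2}\,ds\,dt\tag{2}$$
if $H>1/2$. For $H\le1/2$, (2) holds when the supports do not overlap. The Cameron–Martin path of $h\in\mathcal H$ is $\hat h(t)=\mathbb EX(t)X(h)$.

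We use the Gärtner–Ellis theorem [13] and the following standard facts [14, 15, 16]. Here $D$ is the Malliavin derivative, with domain $\mathbb D^{1,2}$.

* **(G1) Isoperimetry.** If $\mathbb P(S)\ge\Phi(a)$, then $\{\omega+\hat h:\omega\in S,\ \|h\|\le R\}$ has inner probability at least $\Phi(a+R)$.
* **(G2) Concentration.** If $|F(\omega+\hat h)-F(\omega)|\le K\|h\|$ for all $\omega,h$, then $\mathbb Ee^{\lambda\bar F}\le e^{\lambda^2K^2/2}$.
* **(G3) Pisier's inequality.** For $F\in\mathbb D^{1,2}$ and $p\ge2$, $\|\bar F\|_p\le C\sqrt p\,\big\|\|DF\|\big\|_p$.
* **(G4) Covariance identity.** Let $X'$ be an independent copy of $X$, and let $X^\rho=\rho X+\sqrt{1-\rho^2}X'$. For $F,G\in\mathbb D^{1,2}$,
$$\operatorname{Cov}(F,G)=\int_0^1\mathbb E\langle DF(X),DG(X^\rho)\rangle\,d\rho.$$
* **(G5) Cameron–Martin formula.** $\mathbb E[f(X)e^{X(h)}]=e^{\|h\|^2/2}\,\mathbb Ef(X+\hat h)$.

Applying (G4) to maxima is familiar from Chatterjee's work [17]. Its use to obtain differential inequalities for Laplace transforms appears in [18].

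Define $Q^L,\tau^L,A_T^L$ by restricting the maximum to $0\le s\le L$. The value $L=\infty$ gives the original objects.

**Lemma 1.** For $T\ge1$, dyadic $\ell$ and $1\le p<\infty$,
$$\mathbb P\Big(\sup_{0\le t\le T}\tau(t)>\ell\Big)\le CTe^{-c\ell^{2-2H}},\qquad \|Q(0)-Q^\ell(0)\|_p\le C_pe^{-c_p\ell^{2-2H}}.$$
For $L\le\infty$, we have $Q^L(t)\in\mathbb D^{1,2}$ and $DQ^L(t)=1_{[t-\tau^L(t),t]}$.

*Proof.* Define blocks $B_j^k=[(j-2)k,(j+1)k]$, and write $\operatorname{osc}$ for oscillation. By self-similarity and (G2),
$$\mathbb P\big(\operatorname{osc}(X,B^k_j)\ge k/2\big)\le Ce^{-ck^{2-2H}}.\tag{3}$$
Let $j=\lfloor t/k\rfloor$. Then $Q^{2k}(t)\le\operatorname{osc}(X,B_j^k)$, and
$$\tau^{2k}(t)\ne\tau^k(t)\ \Longrightarrow\ \tau^{2k}(t)>k\ \Longrightarrow\ \operatorname{osc}(X,B_j^k)\ge k.\tag{4}$$
Summing over dyadic $k\ge\ell$ gives both estimates.

A continuous Gaussian process on an interval, with nondegenerate increments, almost surely has at most one maximizer [19, Lemma 2.6]. The derivative formula holds for maxima over finite grids. It passes to the limit by this uniqueness and the closedness of $D$. The two estimates allow $L\to\infty$. ∎

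## 3. Proof of Theorem 1

We first prove (b). Dudley's entropy bound gives $\mathbb E\operatorname{osc}(X,B_j^k)\le Ck^{1-\gamma/2}$. Hence (3) and Lemma 1 hold with $\gamma$ in place of $2-2H$.

Let $\tau_\rho$ be the age process of $X^\rho$. By (G4),
$$\operatorname{Cov}(Q(0),Q(t))=\int_0^1\mathbb E\,G_t(\tau(0),\tau_\rho(t))\,d\rho,\qquad G_t(a,b)=\langle1_{[-a,0]},1_{[t-b,t]}\rangle.$$
By regular variation, uniformly for $a,b\le\sqrt t$,
$$G_t(a,b)=\tfrac12\int_0^a\!\!\int_0^bv''(t+s-s')\,ds'\,ds=\tfrac12v''(t)\,ab\,(1+o(1)).$$
In general $|G_t(a,b)|\le\sqrt{v(a)v(b)}$. By Lemma 1 and Hölder's inequality, the event that one of the two ages exceeds $\sqrt t$ therefore contributes $O(t^{-n})$ for every $n$, uniformly in $\rho$. Thus
$$\operatorname{Cov}(Q(0),Q(t))=\tfrac12v''(t)\Big(\int_0^1\mathbb E[\tau(0)\tau_\rho(t)]\,d\rho+o(1)\Big).$$

Since $v''\to0$, the covariance of distant increments of $(X,X')$ tends to zero. The shift on the increments of this Gaussian process is therefore mixing. Hence $\mathbb E[\tau(0)\tau_\rho(t)]\to(\mathbb E\tau(0))^2$ for each $\rho$. These expectations are bounded by $\mathbb E\tau(0)^2$, so (b) follows by dominated convergence.

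For fBm with $H\neq1/2$, (b) applies with $\frac12v''(t)=H(2H-1)t^{2H-2}$. For $H=1/2$, the same argument gives a covariance that is $O(t^{-n})$ for every $n$.

It remains to compute $\mathbb E\tau(0)$. Use $\tau(0)$ as a competitor in the maximum with drain rate $\nu$. By (1),
$$\nu^{-H/(1-H)}q\ge q-(\nu-1)\mathbb E\tau(0),$$
with equality at $\nu=1$. Differentiating there gives $\mathbb E\tau(0)=Hq/(1-H)$. ∎

The proof of (b) also applies to $Q^L$, with $\mathbb E\tau^L(0)$ in place of $\mathbb E\tau(0)$. From now on $X$ is fBm. Integrating the covariance shows that
$$\sigma_L^2=\lim_{T\to\infty}T^{-2\alpha}\operatorname{Var}A_T^L$$
exists for all $L\le\infty$, and that $\sigma=\sigma_\infty$ has the value stated in Theorem 2.

## 4. One busy period is optimal

Direct differentiation gives
$$W_T'(m)=b^{2H}-a^{2H}=(a^2+2m)^H-a^{2H},\qquad a=a_T(m).\tag{5}$$
Viewed as a function of two variables, the last expression decreases in $a$ and increases in $m$. Hence $W_T(m)$ is nondecreasing in $T$, and
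$$W_T(m)\le W_\infty(m):=\frac{(2m)^{1+H}}{2+2H},$$
with equality for $m\le T^2/2$. Elementary calculus gives
$$\inf_{m>0}\frac{(z+m)^2}{2W_\infty(m)}=\kappa z^{1-H},\qquad\text{attained at }m=\frac{1+H}{1-H}\,z\text{ if }z>0.\tag{6}$$

A *$T$-sawtooth* is a finite sum $g=\sum_ig_i$ of the form
$$g_i(s)=\int_{a_i\vee0}^{b_i}1_{[a_i,t]}(s)\,dt=\big(b_i-(s\vee0)\big)1_{[a_i,b_i)}(s),$$
where $a_1<b_1\le a_2<b_2\le\cdots$ and $0<b_i\le T$. Its *mass* is $m(g)=\int g$. A *triangle* is a function $(b-s)1_{[a,b)}(s)$. All the $g_i$, except possibly the first, are triangles.

**Lemma 2.** Every $T$-sawtooth satisfies $\|g\|^2\le W_T(m(g))$. Every finite sum of non-overlapping triangles satisfies $\|g\|^2\le W_\infty(m(g))$.

*Proof.* The second claim follows from the first by translating and taking $T$ large.

*Case $H>1/2$.* Let $\chi(s)=H(2H-1)s^{2H-2}$ and $\mu(x)=\int_x^\infty g$. Fix $x$ with $\mu(x)>0$, and let $a,b$ be the parameters in the definition of $W_T(\mu(x))$. The function $g^*(s)=\min(T,(b-s)_+)$ on $[0,\infty)$ has integral $\mu(x)$.

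Note that $0\le g\le T$ and that $g(s)+s$ is nondecreasing. If $g(x+s_0)>g^*(s_0)$, then $g^*(s_0)<T$, so $g(x+s_0)>b-s_0$. It follows that $g(x+s)\ge(b-s)_+\ge g^*(s)$ for all $s\ge s_0$.

So $g(x+\cdot)-g^*$ has integral zero and changes sign at most once, from negative to positive. Since $\chi$ is decreasing,
$$2\int_0^\infty g(x+s)\chi(s)\,ds\le2\int_0^\infty g^*\chi=b^{2H}-a^{2H}=W_T'(\mu(x)).$$
Multiply by $g(x)=-\mu'(x)$ and integrate. By (2), this gives $\|g\|^2\le W_T(m(g))$.

*Case $H\le1/2$.* By (2), $\|g\|^2\le\sum_i\|g_i\|^2=\sum_iW_{u_i}(m(g_i))$, where $u_i=b_i-(a_i\vee0)$. Here $\sum_iu_i\le T$, and $m(g_i)=u_i^2/2$ for $i\ge2$. By induction it suffices to show
$$W_u(m)+W_w(w^2/2)\le W_{u+w}(m+w^2/2).\tag{7}$$

If $a=a_u(\mu)$, then $\mu\le ua+u^2/2$, so $\mu+w^2/2\le(u+w)a+(u+w)^2/2$. Thus $a_{u+w}(\mu+w^2/2)\le a$. By (5), $W_u'(\mu)\le W_{u+w}'(\mu+w^2/2)$. Integrating over $0<\mu<m$ gives (7), because $W_{u+w}(w^2/2)=W_w(w^2/2)$. ∎

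**Proof of Theorem 3(b).** Note first that $I_T(u)\ge\kappa u^{1-H}\to\infty$.

For $m>0$ and the associated $a,b$, we have $b-a\le T$. Hence
$$A_T\ge\int_0^{b-a}\big(X(t)-X(-a)-(t+a)\big)\,dt.$$
The right side is Gaussian with mean $-m$ and variance $W_T(m)$. Therefore $\mathbb P(A_T>u)\ge1-\Phi(\sqrt{2I_T(u)})$.

For the upper bound, write $A_{T,\nu}(\omega)$ for the area with input $\omega$ and drain rate $\nu$. Fix $\varepsilon\in(0,1)$. Subadditivity of the maximum gives
$$A_{T,1}(\omega+\hat h)\le A_{T,\varepsilon}(\omega)+A_{T,1-\varepsilon}(\hat h).$$
By (1), $\mathbb EA_{T,\varepsilon}=o(u)$. So eventually $\mathbb P(A_{T,\varepsilon}\le\varepsilon u)\ge1/2$.

In a busy period starting at $a_i$, the workload of $\hat h$ is $\hat h(t)-\hat h(a_i)-(1-\varepsilon)(t-a_i)$. The area within $[0,T]$ of finitely many busy periods is thus $\langle h,g\rangle-(1-\varepsilon)m(g)$ for a $T$-sawtooth $g$.

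Suppose $\|h\|\le(1-\varepsilon)\sqrt{2I_T(u)}$. Lemma 2 gives $\langle h,g\rangle\le(1-\varepsilon)(u+m(g))$, so $A_{T,1-\varepsilon}(\hat h)\le(1-\varepsilon)u$. By (G1),
$$\mathbb P(A_T>u)\le1-\Phi\big((1-\varepsilon)\sqrt{2I_T(u)}\big).$$
Take logarithms and let $\varepsilon\downarrow0$. ∎

## 5. Busy periods of intermediate length

**Lemma 3.** Let $k>0$ and $0<\eta\le3k$.

(a) Let $S\subset\mathbb R$ be bounded and measurable. Let $g_t=\pm1_{J_t}$, $t\in S$, be a measurable family, where $J_t\subset[t-2k,t]$ is an interval of length at most $\eta$. Then
$$\Big\|\int_Sg_t\,dt\Big\|\le C\eta^Hk^{1-\alpha}|S|^\alpha.$$

(b) For $h\in\mathcal H$ and $\delta>0$, at most $(Ck^H\|h\|/\delta)^{1/(1-\alpha)}$ blocks $B^k_j$ satisfy $\operatorname{osc}(\hat h,B_j^k)\ge\delta$.

*Proof.* Take intervals $J_j\subset B_j^k$ of length at most $\eta$, for $n$ distinct indices $j$. Always $|\langle1_{J_i},1_{J_j}\rangle|\le\eta^{2H}$. For $|i-j|\ge4$, (2) improves this to $C|2H-1|\eta^{2H}|i-j|^{2H-2}$. Each absolute row sum of the Gram matrix is therefore at most $C\eta^{2H}n^{2\alpha-1}$. Hence
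$$\Big\|\sum_j\pm1_{J_j}\Big\|\le C\eta^Hn^\alpha.\tag{8}$$

For (a), write $t=s+jk$ with $0\le s<k$. Apply (8) for each $s$, and then Jensen's inequality in $s$.

For (b), given $n$ such blocks, choose intervals and signs with $n\delta\le\langle h,\sum_j\pm1_{J_j}\rangle$. By (8), $n\delta\le Ck^Hn^\alpha\|h\|$. ∎

Put $\theta=\min(1,2H)$. Checking the cases $H>1/2$ and $H\le1/2$ gives
$$\theta+\frac{1-H}{1-\alpha}=2,\qquad 1+H-\frac{\alpha(1-H)}{1-\alpha}=\theta.\tag{9}$$

**Lemma 4.** There are numbers $\varepsilon_L\to0$ such that, for dyadic $L<\ell$ and all $T\ge1$, $p\ge2$,
$$\|\bar A_T^\ell-\bar A_T^L\|_p\le\varepsilon_L\sqrt p\,T^\alpha+C\ell^\theta(\sqrt p)^{1/(1-\alpha)}.\tag{10}$$
For each fixed $p$, the quantity $\sup_{T\ge1}T^{-\alpha}\|\bar A_T-\bar A_T^L\|_p$ is finite and tends to $0$ as $L\to\infty$. In particular, $\sigma_L\to\sigma$.

*Proof.* For dyadic $k$, let $\Delta_k=A_T^{2k}-A_T^k$. Let $N$ count the indices $0\le j\le T/k$ with $\operatorname{osc}(X,B_j^k)\ge k$. Define $N'$ in the same way with threshold $k/2$. By Lemma 1, (4) and Lemma 3(a),
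$$\|D\Delta_k\|=\Big\|\int_0^T1_{[t-\tau^{2k}(t),\,t-\tau^k(t)]}\,dt\Big\|\le Ck^{1+H}N^\alpha.$$

By (3) and Markov's inequality, $N'\le CTe^{-ck^{2-2H}}$ with probability at least $1/2$. By Lemma 3(b),
$$N(\omega+\hat h)\le N'(\omega)+(Ck^{H-1}\|h\|)^{1/(1-\alpha)}.$$
So (G1) shows that $N$ is stochastically dominated by $CTe^{-ck^{2-2H}}+(Ck^{H-1}Z_+)^{1/(1-\alpha)}$, where $Z$ is standard normal. By (G3) and (9),
$$\|\bar\Delta_k\|_p\le C\sqrt p\,T^\alpha k^{1+H}e^{-ck^{2-2H}}+Ck^\theta(\sqrt p)^{1/(1-\alpha)}.$$
Summing over dyadic $k$ with $L\le k<\ell$ gives (10).

For the second claim, use instead $\|N\|_p\le CTe^{-ck^{2-2H}/p}$, which follows from (3) and the triangle inequality. Then sum over all dyadic $k\ge L$. ∎

## 6. Short busy periods and the central limit theorem

Fix a dyadic $L$, and put
$$F=T^{-\alpha}\bar A_T^L,\qquad U(\omega)=T^{-\alpha}\int_0^T1_{[t-\tau^L(t;\omega),t]}\,dt.$$
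Then $DF=U$. By Lemma 3(a), $\|U(\omega)\|\le K=K_L$ for every $\omega$ and $T$. Using the maximizers of one path as competitors for another gives
$$\langle U(\omega),h\rangle\le F(\omega+\hat h)-F(\omega)\le\langle U(\omega+\hat h),h\rangle.\tag{11}$$
In particular, (G2) applies to $F$ with constant $K$.

**Lemma 5.** If $1\ll r\ll T^{1-\alpha}$, then $r^{-2}\log\mathbb Ee^{\lambda rF}\to\lambda^2\sigma_L^2/2$ for every real $\lambda$.

*Proof.* Choose $R$ with $r\ll R\ll T^{1-\alpha}$.

*Step 1: stability of the gradient.* We claim that
$$\sup_{\|h\|\le R}\|U(X+\hat h)-U(X)\|\to0\quad\text{in probability}.\tag{12}$$
Fix $\eta\in(0,1)$ and $\delta>0$. Call $t$ *fragile* if some $s\in[0,L]$ with $|s-\tau^L(t)|\ge\eta$ satisfies $X(t)-X(t-s)-s\ge Q^L(t)-\delta$. Let $\pi_T$ be the fraction of fragile times in $[0,T]$. By stationarity, $\mathbb E\pi_T$ does not depend on $T$. By uniqueness of the maximizer, it tends to $0$ as $\delta\downarrow0$.

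If $t$ is not fragile and $\operatorname{osc}(\hat h,[t-L,t])<\delta$, then adding $\hat h$ moves $\tau^L(t)$ by less than $\eta$. By Lemma 3(b), the oscillation condition fails on a set of measure at most $C_L(R/\delta)^{1/(1-\alpha)}=o(T)$. By Lemma 3(a), the supremum in (12) is therefore at most
$$C_L\big(\eta^H+(\pi_T+o(1))^\alpha\big).$$
Letting $T\to\infty$, then $\delta\downarrow0$, then $\eta\downarrow0$ proves (12).

*Step 2: concentration.* Let $\Gamma_\rho=\langle U(X),U(X^\rho)\rangle$, with median $\mu_\rho$. Fix $\varepsilon>0$. For large $T$ there is a Borel set $S$ of probability at least $7/8$ on which the supremum in (12) is at most $\varepsilon$.

The event $\{X\in S,\ X^\rho\in S,\ \Gamma_\rho\le\mu_\rho\}$ has probability at least $1/4>\Phi(-1)$. A shift of $(X,X')$ of norm at most $R$ shifts each of $X$ and $X^\rho$ by norm at most $R$. Starting from this event, it changes $\Gamma_\rho$ by at most $2K\varepsilon$. Apply (G1) on the product space, and argue in the same way for $\Gamma_\rho\ge\mu_\rho$. This gives
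$$\mathbb P(|\Gamma_\rho-\mu_\rho|>2K\varepsilon)\le2(1-\Phi(R-1)).$$
Since $|\Gamma_\rho|\le K^2$, we can replace the median by the mean. So for every $\varepsilon>0$ and all large $T$,
$$\sup_\rho\mathbb P(|\Gamma_\rho-\mathbb E\Gamma_\rho|>\varepsilon)\le e^{-R^2/4}.\tag{13}$$

*Step 3: the Laplace transform.* Let $\psi(s)=\mathbb Ee^{sF}\ge1$. By (G4),
$$\psi'(s)=s\int_0^1\mathbb E[e^{sF}\Gamma_\rho]\,d\rho,\qquad\operatorname{Var}F=\int_0^1\mathbb E\Gamma_\rho\,d\rho.$$
By (13), Cauchy–Schwarz and (G2),
$$\big|\psi'(s)/\psi(s)-s\operatorname{Var}F\big|\le|s|\big(\varepsilon+2K^2e^{K^2s^2-R^2/8}\big).$$
Integrate from $0$ to $\lambda r$, and use $r\ll R$ and $\operatorname{Var}F\to\sigma_L^2$. ∎

**Proof of Theorem 2.** The variance asymptotics were obtained in Section 3.

*Positivity of $\sigma$.* Only $H\le1/2$ needs an argument. Put $Z_s=X(s)-X(s-1)$ and $\varphi(s)=\operatorname{Cov}(Q(0),Z_s^2)$. Condition on the component of $X$ independent of $Z_s$. Then $Q(0)=f(Z_s)$ with $f$ convex and nonnegative. Both $f(z)+f(-z)$ and $z^2$ are nondecreasing in $|z|$, so $\varphi(s)\ge0$.

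For $s=0$ we have $f(z)\ge z-1$, so $f(z)+f(-z)$ is not constant and $\varphi(0)>0$. Since $\varphi$ is continuous, $\operatorname{Cov}(A_T,\int_0^TZ_s^2\,ds)\ge cT$ for large $T$. Also $\operatorname{Var}\int_0^TZ_s^2\,ds\le CT$, because the covariance function of $Z$ is square integrable. Cauchy–Schwarz gives $\operatorname{Var}A_T\ge cT$.

*Finite-dimensional distributions.* Let $F^*=T^{-\alpha}\sum_j\lambda_j\bar A^L_{t_jT}$ be a finite linear combination. Its gradient is bounded and satisfies (12), so (13) holds for it. By (G4), its characteristic function $\phi$ satisfies $\phi'(s)=-s\operatorname{Var}(F^*)\phi(s)+o(1)$, locally uniformly in $s$. Thus $F^*$ is asymptotically normal.

By stationarity and polarization, the limiting covariances are those of $\sigma_L$ times fBm with index $\alpha$. Lemma 4 allows $L\to\infty$.

*Tightness.* Lemma 4 and (G2) give $\|\bar A_T\|_4\le CT^\alpha$ for $T\ge1$. For $T\le1$ the same bound follows from $\|\bar A_T\|_4\le CT$. Since $4\alpha>1$, Kolmogorov's criterion applies. ∎

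## 7. Proof of Theorem 3(a)

In each regime we choose a speed $r^2\to\infty$ and a dyadic cutoff $\ell\to\infty$ satisfying
$$rT^\alpha=O(y),\qquad\ell^\theta r^{1/(1-\alpha)}=o(y).\tag{14}$$
Apply (10) with $p=Mr^2$, together with Markov's inequality in the form $\mathbb P(|Y|>e\|Y\|_p)\le e^{-p}$. Given $\varepsilon,M>0$, for all large dyadic $L$ and then all large $T$, we obtain
$$\mathbb P\big(|\bar A^\ell_{T'}-\bar A^L_{T'}|>\varepsilon y\big)\le e^{-Mr^2}\qquad(1\le T'\le T).\tag{15}$$

Call an event *negligible* if $r^{-2}$ times the logarithm of its probability tends to $-\infty$. Put $V=\bar A_T^L/y$. Limits are taken in the order $T\to\infty$, $L\to\infty$, $M\to\infty$, $\varepsilon\downarrow0$. By passing to subsequences, we may assume that $y/y_c\to x\in[0,\infty]$.

### 7.1 The case $x=0$

Take $r=y/T^\alpha=(y/y_c)\,y_c^{(1-H)/2}$ and $\ell\asymp\sqrt{y_c}$. By (9),
$$\ell^\theta r^{1/(1-\alpha)}\asymp y_c(y/y_c)^{1/(1-\alpha)}=o(y),$$
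so (14) holds. By Lemma 1, the event $\{A_T\ne A_T^\ell\}$ is negligible and $\mathbb E(A_T-A_T^\ell)\to0$.

Since $y\ll y_c\ll T$, Lemma 5 applies. By the Gärtner–Ellis theorem, $r^{-2}\log\mathbb P(V>\xi)\to-\xi^2/(2\sigma_L^2)$ for $\xi>0$. Using (15) and $\xi=1\pm2\varepsilon$, we get $r^{-2}\log\mathbb P(\bar A_T>y)\to-1/(2\sigma^2)$. This is the assertion, because $z=0$ is optimal when $y/y_c$ is small.

### 7.2 The case $x>0$: extracting the long busy periods

Take $r=y^{(1-H)/2}$ and $\ell\asymp\sqrt y/\log T$. Then $rT^\alpha/y\to x^{-(1+H)/2}$, and (14) follows from (9). Both $r$ and $\ell$ exceed a positive power of $T$. In particular, $\mathbb EA_T^\ell=qT+o(1)$.

Put $J_L(\xi)=x^{1+H}\xi_+^2/(2\sigma_L^2)$, with the convention $\infty\cdot0=0$. We must prove
$$r^{-2}\log\mathbb P(\bar A_T>y)\to-\min_{0\le w\le1}\{J_\infty(1-w)+\kappa w^{1-H}\}.\tag{16}$$

Call a component $(a,b)$ of $\{t<T:Q(t)>0\}$ *long* if $b>0$ and $b-a>\ell$. Let $\Sigma$ be the total area under $Q$ over the long components. At all other times in $(0,T)$ we have $Q=Q^\ell$. Hence
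$$A_T\le A_T^\ell+\Sigma.\tag{17}$$

Let $n=\lceil\log^4T\rceil$. Let $\mathcal C$ be the set of nonzero sums of at most $n$ non-overlapping triangles with integer endpoints in $[-T,T]$. Then $\log|\mathcal C|=O(\log^5T)=o(r^2)$. For $g\in\mathcal C$, put
$$g^\circ=g/\sqrt{W_\infty(m(g))}.$$
By Lemma 2, $\|g^\circ\|\le1$. Finally, let $\mathcal C_0=\{g\in\mathcal C:m(g)\le y\log T\}$.

**Lemma 6.** Outside a negligible event, either $\Sigma=0$, or some $g\in\mathcal C_0$ satisfies
$$X(g^\circ)\ge(1-o(1))\sqrt{2\kappa\Sigma^{1-H}}.$$
The $o(1)$ term is deterministic.

*Proof.* Let $Y(t)=X(t)-t$. We discard the following three events.

* $\tau(0)>T$. This is negligible by Lemma 1, since $y\ll T^2$.
* $Y$ oscillates by more than $r\log T$ on some unit subinterval of $[-T,T]$. This is negligible by (G2) and a union bound.
* $\max_{g\in\mathcal C}X(g^\circ)>r(\log T)^{(1-H)/4}$. This is negligible by a union bound.

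All long components now lie in $[-T,T]$. Suppose there is at least one. Select $n$ of them, or all of them if there are fewer, and let $\Sigma'$ be their total area. Replace each selected $(a,b)$ by the triangle on $[\lceil a\rceil,\lfloor b\rfloor)$. Let $g\in\mathcal C$ be the sum of these triangles.

The area of a component is $\int_a^b(Y(t)-Y(a))\,dt$. Rounding the endpoints changes it by at most $C(b-a)r\log T$. The rounded triangle has mass at least $\ell(b-a)/8$, and $r\log T/\ell\to0$. Therefore
$$X(g)\ge\Sigma'+(1-o(1))\,m(g).\tag{18}$$

In particular, $X(g^\circ)\ge c\,m(g)^{(1-H)/2}$. Since the third event was discarded, $m(g)\le Cy\sqrt{\log T}$, so $g\in\mathcal C_0$. A selection of $n$ components would give $m(g)\ge n\ell^2/8\ge cy\log^2T$. So fewer than $n$ were selected, and $\Sigma'=\Sigma$. The claim follows from (18) and (6). ∎

The next lemma says that long and short busy periods are independent on the exponential scale.

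**Lemma 7.** If $0<x<\infty$, then for all real $\lambda,\mu$, uniformly in $g\in\mathcal C_0$,
$$r^{-2}\log\mathbb Ee^{\lambda rF+\mu rX(g^\circ)}=\tfrac12\lambda^2\sigma_L^2+\tfrac12\mu^2\|g^\circ\|^2+o(1).$$

*Proof.* Here $y\asymp y_c$ and $2\alpha/(1+H)<1$. Hence $r\ll T^{1-\alpha}$, and $m(g)\le T$ for large $T$. By (G5), (11) and Lemma 5, it suffices to show that $\langle U(\omega),g^\circ\rangle\to0$ uniformly in $\omega$ and $g$.

Split the integral defining $U$ according to whether $t$ is within distance $d=T/\log^5T$ of the support of $g$. The near times have measure at most $n(2d+\sqrt{2T})=o(T)$. They contribute $o(1)$, by Lemma 3(a) and $\|g^\circ\|\le1$. By (2), the far times contribute at most
$$C_LT^{1-\alpha}d^{2H-2}\frac{m(g)}{\sqrt{W_\infty(m(g))}}\le C_LT^{3(1-H)/2}d^{-2(1-H)}\to0.\qquad∎$$

### 7.3 The upper bound in (16)

For real $\xi$ and $w\ge0$, we claim that
$$\limsup r^{-2}\log\mathbb P(V\ge\xi,\ \Sigma\ge wy)\le-J_L(\xi)-\kappa w^{1-H}.\tag{19}$$
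For $x<\infty$, this follows from Lemma 6, a union bound over $\mathcal C_0$, and Chernoff's bound using Lemma 7. When $w=0$, Lemma 5 alone suffices.

For $x=\infty$, (G2) shows that $\{|V|>\delta\}$ is negligible for every $\delta>0$. This gives (19) for $\xi>0$. For $\xi\le0$, use Lemma 6 and a union bound.

Let $1/\varepsilon$ be an integer. Outside the event in (15), $\bar A_T>y$ implies $V+\Sigma/y>1-\varepsilon$, by (17). The latter event is contained in
$$\{\Sigma\ge y\}\cup\bigcup_{0\le j<1/\varepsilon}\{V\ge1-(j+2)\varepsilon,\ \Sigma\ge j\varepsilon y\}.$$
By Lemma 6 and a union bound, the first event has probability at most $e^{-(\kappa-o(1))r^2}$. Apply (19) to the others and take the limits in the stated order. This gives the upper bound.

### 7.4 The lower bound in (16)

Fix $w>0$. Let $b=\lceil\sqrt{2wy(1+H)/(1-H)}\rceil$, so that $b\ll T$. Let $g\in\mathcal C_0$ be the triangle on $[0,b)$. Then $\|g^\circ\|=1$, and by (6),
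$$\{X(g)-b^2/2>wy\}=\big\{X(g^\circ)>\big(\sqrt{2\kappa w^{1-H}}+o(1)\big)r\big\}.$$
Since $Q(t)\ge X(t)-t$ for $t\ge0$,
$$A_T\ge X(g)-b^2/2+\int_b^TQ^\ell(t)\,dt.$$

The last integral has mean $qT-o(y)$. Apply (15) on $[b,T]$, using stationarity. Also, by (G2),
$$\mathbb P(|\bar A_b^L|>\varepsilon y)\le2\exp(-c_{L,w}\,\varepsilon^2y^{2-\alpha}),$$
so this event is negligible. Hence, outside an event of probability at most $2e^{-Mr^2}$, the integral is at least $qT+(V-3\varepsilon)y$. Therefore
$$\mathbb P(\bar A_T>y)\ge\mathbb P\big(V>1-w+3\varepsilon,\ X(g)-b^2/2>wy\big)-2e^{-Mr^2}.$$

Suppose $x<\infty$. By Lemma 7 and the Gärtner–Ellis theorem in $\mathbb R^2$, the first term on the right is at least
$$\exp\big\{-r^2\big(J_L(1-w+3\varepsilon)+\kappa w^{1-H}+o(1)\big)\big\}.$$
Take the limits and optimize over $w\in(0,1]$.

If $x=\infty$, take $w=1+4\varepsilon$ and use that $\{V\le-\varepsilon\}$ is negligible. This proves (16), and with it Theorem 3(a). ∎

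## 8. Proof of Theorem 3(c)

Take $r=y/T^\alpha$ and a dyadic $\ell\asymp\sqrt{T/y}$. Then $r^{1/(1-\alpha)}\le y^2/T$ and $\theta\le1$, so (14) and (15) hold. By Lemma 1, $\mathbb E(A_T-A_T^\ell)\le CT\ell^{-3}=o(y)$. Since $A_T\ge A_T^\ell$, the upper bound on the probability follows from (15), Lemma 5 and Chernoff's bound.

For the lower bound, put $\lambda=(1+3\varepsilon)/\sigma_L^2$ and define
$$d\tilde{\mathbb P}=\frac{e^{-\lambda rF}}{\mathbb Ee^{-\lambda rF}}\,d\mathbb P.$$
By Lemma 5 and Chernoff's bound, $V=F/r\to-(1+3\varepsilon)$ in $\tilde{\mathbb P}$-probability. By Cauchy–Schwarz and Lemma 5, the event in (15) has $\tilde{\mathbb P}$-probability at most $\exp\{r^2(\lambda^2\sigma_L^2-M/2+o(1))\}$. This tends to $0$ for large $M$ and $L$.

We claim that
$$\tilde{\mathbb E}(A_T-A_T^\ell)=o(y).\tag{20}$$
Let $h=1_{[a,a+s]}$. Then $\hat h(t)=\frac12(|t-a|^{2H}-|t-a-s|^{2H})+\text{const}$. Its total variation on $[-L,T]$ is at most $2s^{2H}$ if $H\le1/2$, and at most $C_LsT^{2H-1}$ if $H>1/2$. Since $|\langle U,h\rangle|$ is at most $LT^{-\alpha}$ times this variation,
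$$r\sup_\omega|\langle U(\omega),h\rangle|\le C_L(y/T)s^\theta.$$
By (G5) and (11), for large $T$ and all $a,s,\mu$,
$$\tilde{\mathbb E}e^{\mu(X(a+s)-X(a))}\le\exp\big(\mu^2s^{2H}/2+|\mu|s^\theta/4\big).$$

Note that $H\le\theta\le1$. By Kolmogorov's criterion, every $\tilde{\mathbb P}$-moment of the oscillation of $X$ on a unit interval is bounded, uniformly in the interval and in $T$. By Chernoff's bound, for integers $j\ge1$,
$$\tilde{\mathbb E}\big(X(t)-X(t-j)-j/2\big)_+\le Ce^{-cj^{2-2H}}.$$
Moreover,
$$Q(t)-Q^\ell(t)\le\sum_{j\ge\ell}\Big[\big(X(t)-X(t-j)-\tfrac j2\big)_++\big(\operatorname{osc}(X,[t-j-1,t-j])-\tfrac j2\big)_+\Big].$$
Hence $\tilde{\mathbb E}(Q(t)-Q^\ell(t))\le C\ell^{-3}$, which proves (20).

It follows that the event $\{\bar A_T<-y,\ V\ge-1-4\varepsilon\}$ has $\tilde{\mathbb P}$-probability tending to $1$. Undoing the change of measure and using Lemma 5,
$$\liminf r^{-2}\log\mathbb P(\bar A_T<-y)\ge-\lambda(1+4\varepsilon)+\tfrac12\lambda^2\sigma_L^2.$$
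As $L\to\infty$ and $\varepsilon\downarrow0$, the right side tends to $-1/(2\sigma^2)$. ∎

## References

1. M. Arendarczyk, K. Dębicki, M. Mandjes, On the tail asymptotics of the area swept under the Brownian storage graph, *Bernoulli* 20 (2014), 395–415.
2. S. Meyn, Large deviation asymptotics and control variates for simulating large functions, *Ann. Appl. Probab.* 16 (2006), 310–339.
3. K. Duffy, S. Meyn, Most likely paths to error when estimating the mean of a reflected random walk, *Perform. Eval.* 67 (2010), 1290–1303.
4. J. Blanchet, P. Glynn, S. Meyn, Large deviations for the empirical mean of an M/M/1 queue, *Queueing Syst.* 73 (2013).
5. M. Bazhba, J. Blanchet, C.-H. Rhee, B. Zwart, Sample-path large deviations for unbounded additive functionals of the reflected random walk, arXiv:2003.14381.
6. A. V. Nagaev, Integral limit theorems taking large deviations into account when Cramér's condition does not hold, I and II, *Theory Probab. Appl.* 14 (1969).
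7. F. Brosset, T. Klein, A. Lagnoux, P. Petit, Probabilistic proofs of large deviation results for sums of semiexponential random variables and explicit rate function at the transition, arXiv:2007.08164.
8. B. Meyerson, Anomalous scaling of dynamical large deviations of stationary Gaussian processes, arXiv:1909.01858. See also arXiv:2511.22622.
9. M. Mandjes, I. Norros, P. Glynn, On convergence to stationarity of fractional Brownian storage, *Ann. Appl. Probab.* 19 (2009), 1385–1403.
10. K. Dębicki, M. Mandjes, Open problems in Gaussian fluid queueing theory, *Queueing Syst.* 68 (2011).
11. A. Es-Saghouani, M. Mandjes, On the dependence structure of Gaussian queues, *Stoch. Models* 25 (2009), 221–247.
12. K. Dębicki, A. Es-Saghouani, M. Mandjes, Transient characteristics of Gaussian queues, *Queueing Syst.* 62 (2009).
13. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
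14. V. Bogachev, *Gaussian Measures*, AMS, 1998.
15. G. Pisier, Probabilistic methods in the geometry of Banach spaces, in *Lecture Notes in Math.* 1206, Springer, 1986.
16. I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge Univ. Press, 2012.
17. S. Chatterjee, *Superconcentration and Related Topics*, Springer, 2014.
18. I. Nourdin, F. Viens, Density formula and concentration inequalities with Malliavin calculus, *Electron. J. Probab.* 14 (2009).
19. J. Kim, D. Pollard, Cube root asymptotics, *Ann. Statist.* 18 (1990), 191–219.
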